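\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\calW}{\mathscr{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
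\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\EIII}{\mathrm{EIII}}
\newcommand{\EVII}{\mathrm{EVII}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\title[Hermitian variations of Calabi--Yau type over $\Q$]{The classification over $\Q$ of Hermitian variations of Hodge structure of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
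We classify up to isomorphism the irreducible Hermitian $\Q$-variations of Hodge structure of Calabi--Yau type, in every weight and with any endomorphism field. In particular, for each real variation of this type we find all the fields by which it can acquire real or complex multiplication. In weight three with non-trivial real multiplication, the variations satisfying local Torelli are those of Borcea--Voisin shape and six exceptional families.
\end{abstract}
\maketitle

\section*{Introduction}

We say that an effective Hodge structure of weight $n\geq 1$ has \textsl{Calabi--Yau (CY) type} if its $(n,0)$ part is a line. The equivariant variations of Hodge structure of this type over Hermitian symmetric domains, or \textsl{Hermitian VHS}, are well understood over $\R$. The basic examples are the canonical VHS of Gross \cite{Gr} and Sheng--Zuo \cite{SZ}, and the classification is due to Friedman--Laza \cite{FL1} (see also \cite{HR}). Now let $\calV$ be an irreducible Hermitian $\Q$-VHS of CY type over a domain $\calD$. Its endomorphism algebra $E$ is a totally real or CM field, with a distinguished embedding $\sigma_1\colon E\to\bC$ given by the action on the $(n,0)$ part. Exactly one irreducible summand of $\calV_\R$ has CY type. We call it the \textsl{CY factor}; it is pulled back from a direct factor $\calD_1$ of $\calD$.

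The classification over $\Q$, a problem raised in \cite{FL1, FL2}, has been carried out in special cases. Weight two is covered by work of Zarhin \cite{Za} and van Geemen \cite{vG}. In weight three, suppose that the CY factor is the canonical VHS over an irreducible tube domain of rank three. Then $E\neq\Q$ forces $\calD_1=\I_{3,3}$ or $\II_6$, and every totally real field occurs for $\I_{3,3}$ \cite[Theorem 3.18]{FL1}. The main theorem of \cite{FL2} is that every totally real field also occurs for $\II_6$, the domain of $\SO^*(12)$. Zhang \cite{Zh} later extended the construction for $\I_{3,3}$ to the canonical VHS over $\I_{n,n}$, and realized it by abelian varieties.

In this paper we treat all weights, all domains and all endomorphism fields. Our first result is the general form of the existence theorems just quoted.

\begin{mainthm}\label{thmfields}
Let $\calW$ be an irreducible Hermitian $\R$-VHS of CY type and weight $n$ over a domain $\calD_1$ of positive dimension, possibly reducible, and nonconstant along each factor of $\calD_1$. Say that a field $E\subset \bC$ \textsl{occurs} if it is the endomorphism field of an irreducible Hermitian $\Q$-VHS of CY type with CY factor $\calW$.
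\begin{enumerate}
\item[\rm(i)] Suppose that $\calW_\bC$ is irreducible. If $n$ is odd and $\calD_1$ is $\III_r$ $(r\geq 1)$ or $\EVII$, then only $\Q$ occurs. In all other cases, the fields which occur are exactly the totally real fields.
\item[\rm(ii)] If $\calW_\bC$ is reducible, the fields which occur are exactly the CM fields.
\end{enumerate}
\end{mainthm}

We deduce this from a classification up to isomorphism. Let $G$ be the simply connected cover of the derived group of the generic Mumford--Tate group of $\calV$, and let $\Gamma=\Gal(\Qbar/\Q)$. We record the Dynkin diagram $\Delta$ of $G$ with its $\Gamma$-action, the coweight $\mu$ defining $\calD$, the field $E$, and, for each embedding $\sigma$ of $E$, the highest weight $\lambda_\sigma$ and the top Hodge index of the $\sigma$-eigenspace. These discrete data satisfy three elementary conditions, and any system satisfying them is called a \textsl{CY diagram} (Definition~\ref{defdiagram}). Let $C$ be the weight lattice of $\Delta$ modulo the root lattice, $\eta$ half the sum of the positive coroots, and $\Gamma_p\subset\Gamma$ a decomposition group at the prime $p$.

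\begin{mainthm}\label{thmclass}
Every CY diagram $\bd$ is the diagram of an irreducible Hermitian $\Q$-VHS of CY type. The isomorphism classes of such VHS with diagram isomorphic to $\bd$ are in bijection with the orbits of the finite group $\Aut(\bd)$ on the set of families of characters $\kappa_p\colon C^{\Gamma_p}\to\Q/\Z$, indexed by the primes and almost all zero, such that
\begin{enumerate}
\item[\rm(i)] $\kappa_p\bigl(\sum_{\sigma\in O}\lambda_\sigma\bigr)=0$ for every $\Gamma_p$-orbit $O$ of embeddings of $E$;
\item[\rm(ii)] $\sum_p\kappa_p(\chi)+\langle\chi,\mu+\eta\rangle=0$ in $\Q/\Z$ for every $\chi\in C^\Gamma$.
\end{enumerate}
\end{mainthm}

The invariants are easy to compute. For the groups $\SO^*(4r)$ they give the following statement, in which existence for $r=3$ is the main theorem of \cite{FL2}. The other irreducible tube domains of rank at least three are treated in Theorem~\ref{othertubes}.

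\begin{mainthm}\label{thmquat}
Let $r\geq 3$ and let $E\subset\R$ be a totally real field. The isomorphism classes of irreducible Hermitian $\Q$-VHS of CY type with endomorphism field $E$, whose CY factor is the canonical VHS over $\II_{2r}$, are in bijection with the quaternion algebras over $E$ which ramify at $\sigma_1$ and at no other real place. At the other real places, the group is $\Spin(2,4r-2)$ if $r$ is odd, and is compact if $r$ is even.
\end{mainthm}

In weight three we list all CY diagrams (Theorems~\ref{listreal} and~\ref{listcm}). For geometry, the relevant VHS are those which satisfy \textsl{local Torelli}, meaning that the map $T\calD\to\Hom(V^{3,0},V^{2,1})$ is injective. This condition is necessary for $\calV$ to appear in a family of Calabi--Yau threefolds (Lemma~\ref{torelli}), and it fails for the examples over $\I_{3,3}$ and $\II_6$ as soon as $E\neq\Q$. We write $\fH$ for the upper half plane.

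\begin{mainthm}\label{thmsix}
Let $\calV$ be an irreducible Hermitian $\Q$-VHS of CY type and weight three which satisfies local Torelli, and suppose that $E$ is totally real of degree $d>1$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G=\SL_1(B)\times\Res_{E/\Q}G'$, acting through the tensor product of the standard representations. Here $B$ is an indefinite quaternion algebra over $\Q$, and $G'$ is a form of $\Spin(m+2)$, $m\geq1$, which is $\Spin(2,m)$ at $\sigma_1$ and compact at the other real places.
\item[\rm(ii)] $\calV$ belongs to one of the six families below, where $\Pi$ is the group of permutations of the embeddings of $E$ induced by $\Gamma$.
\end{enumerate}
\begin{center}
\begin{tabular}{c|c|c|c|l}
$\calD$ & $\Delta$ & $d$ & $h^{2,1}$ & condition on $E$\\ \hline
$\fH\times\IV_6$ & $2A_1+D_4$ & $2$ & $15$ & none\\
$\fH\times\IV_6$ & $3A_1+D_4$ & $3$ & $23$ & none\\
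$\fH^3$ & $6A_1$ & $3$ & $11$ & none\\
$\fH^3$ & $6A_1$ & $4$ & $15$ & none\\
$\fH^3$ & $7A_1$ & $6$ & $23$ & $\Pi\subseteq\mathfrak S_4$, on the edges of a tetrahedron\\
$\fH^3$ & $7A_1$ & $7$ & $27$ & $\Pi\subseteq\GL_3(\mathbb F_2)$, on the lines of $\mathbb P^2(\mathbb F_2)$
\end{tabular}
\end{center}
Conversely, in each row, every totally real field satisfying the condition occurs for infinitely many non-isomorphic $\calV$.
\end{mainthm}

\begin{remark*}
If $B$ is split, the VHS in (i) is the tensor product of a VHS of elliptic curve type with one of $K3$ type, as for Borcea--Voisin threefolds. In (ii), none of the $A_1$ factors of $G$ is defined over $\Q$. We do not know whether the families in (ii) come from Calabi--Yau threefolds, and we prove nothing about the motivic realization of the $\II_6$ and $\EVII$ cases.
\end{remark*}

The rationality of the half spin representation is proved in \cite{FL2} by constructing an explicit operator. We use instead the Brauer classes attached to representations by Tits \cite{Ti}, together with the standard local-global theory of adjoint groups. Similar tools were used by Prasad--Rapinchuk \cite{PrR} and Morris \cite{Mo} to find $\Q$-forms of real representations. Here the Galois action on $\Delta$ and the field $E$ are prescribed, and the point is that the Hodge-theoretic conditions remove every obstruction. The encoding of a VHS by a Dynkin diagram with Galois action follows the weight one theory of Satake \cite{Sa}, Deligne \cite[\S2.3]{De2} and Addington \cite{Ad}.

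The paper is organized as follows. Section 1 attaches a CY diagram to a VHS. Section 2 describes the $\Q$-groups with a given diagram. In Section 3 we decide for which of them the representation is defined over $E$, and prove Theorem~\ref{thmclass}. Theorems~\ref{thmfields} and~\ref{thmquat} are proved in Section 4, and weight three is the subject of Section 5.

\section{Preliminaries}

Number fields are subfields of $\Qbar\subset\bC$. We put $\Gamma_F=\Gal(\Qbar/F)$ and let $c\in\Gamma$ be complex conjugation. For each place $v$ of $\Q$ we choose a decomposition group $\Gamma_v$, with $\Gamma_\infty=\{1,c\}$. The \textsl{field of definition} of an element of a $\Gamma$-set is the fixed field of its stabilizer.

Let $\Delta$ be a Dynkin diagram, not necessarily connected, with its vertices numbered as in \cite{Bo}. A vertex $s$ has a fundamental weight $\varpi_s$ and a fundamental coweight $\varpi_s^\vee$. The \textsl{support} of a dominant weight $\sum k_s\varpi_s$ is $\{s: k_s\neq0\}$. Let $\iota=-w_0$ be the opposition involution, which is central in $\Aut(\Delta)$. A vertex is \textsl{special} if it has coefficient one in the highest root of its component. Irreducible Hermitian symmetric domains correspond to connected diagrams with a special vertex $s$, and tube domains to the case $\iota s=s$.

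For special vertices $s,a$ of a connected diagram, put $N(s,a)=\langle\varpi_s+\iota\varpi_s,\varpi_a^\vee\rangle$. From the plates in \cite{Bo} one reads off the following values. In type $D_l$, the letters $b,b'$ denote the two half spin vertices, in either order.
\begin{equation}\label{table}
\begin{array}{c|l}
A_l & N(s,a)=\min(s,\ a,\ l+1-s,\ l+1-a)\\
B_l & N(1,1)=2\\
C_l & N(l,l)=l\\
D_l & N(1,1)=2,\quad N(1,b)=N(b,1)=1,\\
 & N(b,b)=\lfloor l/2\rfloor,\quad N(b,b')=\lfloor (l-1)/2\rfloor\\
E_6 & N(s,a)=2 \text{ for } s,a\in\{1,6\}\\
E_7 & N(7,7)=3
\end{array}
\end{equation}
In each case $N(s,s)$ is the rank of the domain attached to $s$.

A \textsl{marking} of $\Delta$ is a set $S$ of special vertices, at most one in each component. A component is \textsl{marked} if it meets $S$. We always write $\mu=\sum_{s\in S}\varpi_s^\vee$.

\begin{lemma}\label{eigen}
On the irreducible representation with highest weight $\chi$, the eigenvalues of $\mu$ are congruent mod $\Z$, the largest is $\langle\chi,\mu\rangle$, and the smallest is $-\langle\iota\chi,\mu\rangle$. The largest has multiplicity one $\iff\supp\chi\subseteq S$.
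\end{lemma}
\begin{proof}
Every weight is obtained from $\chi$ by subtracting simple roots, and the lowest weight is $-\iota\chi$. The top eigenspace is generated from the highest weight vector $v$ by the simple lowering operators $f_s$ with $s\notin S$. Finally, $f_sv\neq0\iff s\in\supp\chi$.
\end{proof}

We view a Hodge structure as a homomorphism $h$ from the Deligne torus, with $h(z)=z^p\bar z^q$ on $V^{p,q}$. As in \cite[\S2]{FL1}, a Hermitian VHS is the tautological VHS over an unconstrained Mumford--Tate domain:

\begin{definition}
A \textsl{Hermitian $\Q$-VHS} of weight $n$ is a pair $\calV=(V,\calD)$, where $V$ is a $\Q$-vector space and $\calD$ is a set of weight $n$ Hodge structures on $V$ admitting a common polarization, subject to the following condition. If $M$ is the smallest $\Q$-subgroup of $\GL(V)$ through which all $h\in\calD$ factor, then $\calD$ is one $M(\R)^+$-conjugacy class, and $\Lie M$ has only the types $(-1,1)$, $(0,0)$, $(1,-1)$. An \textsl{isomorphism} is a linear isomorphism $V\to V'$ carrying $\calD$ to $\calD'$; the polarization is not part of the data. We call $\calV$ \textsl{irreducible} if the $M$-module $V$ is, and we put $E=\End_M(V)$.
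\end{definition}

We recall some facts from \cite[\S\S1.1--1.2]{De2}. The group $M$ is connected and reductive. Let $G$ be the simply connected cover of $M^\der$, with Lie algebra $\fg$, Dynkin diagram $\Delta$ and representation $\rho\colon G\to\GL(V)$. For $h\in\calD$ there is a homomorphism $u\colon U(1)\to G^\ad_\R$ such that $u(z/\bar z)$ is the image of $h(z)$, and conjugation by $u(-1)$ is a Cartan involution. Thus $G_\R$ is an inner form of a compact group, so that $c$ acts on $\Delta$ by $\iota$. Write $u(e^{i\theta})=\exp(i\theta X)$, where $X\in\fg_\bC$ and $\overline X=-X$. The dominant conjugate of $X$, which we call the \textsl{type} of $u$, is the coweight $\mu$ of a marking $S$. The domain $\calD$ is the product of the irreducible domains attached to the vertices in $S$, and the unmarked components give the compact factors of $G_\R$.

\begin{definition}\label{defdiagram}
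A \textsl{CY diagram} of weight $n$ is a tuple $\bd=(\Delta,S,E,\lambda,t)$, where
\begin{itemize}
\item $\Delta$ is a Dynkin diagram, possibly empty, with a continuous action of $\Gamma$ in which $c$ acts by $\iota$, and $S$ is a marking of $\Delta$;
\item $E$ is a totally real or CM field, with set of embeddings $\Sigma=\Hom(E,\Qbar)$ and inclusion $\sigma_1\in\Sigma$;
\item $\lambda$ is a dominant weight fixed by $\Gamma_E$, and $t$ is a function $\Sigma\to\Z$.
\end{itemize}
Put $\lambda_\sigma=g\lambda$ for $\sigma=g\sigma_1$, so that $\lambda_{\bar\sigma}=\iota\lambda_\sigma$, and put $\ell(\sigma)=\langle\lambda_\sigma+\lambda_{\bar\sigma},\mu\rangle$. We require:
\begin{enumerate}
\item[(D1)] $\supp\lambda\subseteq S$, and each component of $\Delta$ meets $\supp\lambda_\sigma$ for some $\sigma$;
\item[(D2)] $t(\sigma)+t(\bar\sigma)=n+\ell(\sigma)$ for all $\sigma$;
\item[(D3)] $t(\sigma_1)=n$, and $t(\sigma)<n$ for $\sigma\neq\sigma_1$.
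\end{enumerate}
An \textsl{isomorphism} between diagrams with the same $E$ and $t$ is a $\Gamma$-equivariant isomorphism of Dynkin diagrams which respects $S$ and $\lambda$.
\end{definition}

If $E$ is totally real, then $t$ is determined by (D2), and (D2) and (D3) reduce to
\begin{equation}\label{realcond}
\ell(\sigma_1)=n;\qquad \ell(\sigma)<n\ \text{ and }\ \ell(\sigma)\equiv n \pmod 2\quad\text{for }\sigma\neq\sigma_1.
\end{equation}
In particular $E$ is then the field of definition of $\lambda$.

\begin{proposition}\label{attach}
An irreducible Hermitian $\Q$-VHS of CY type determines a CY diagram. Each eigenspace $V_\sigma=V\otimes_{E,\sigma}\bC$ is an irreducible $G_\bC$-module with highest weight $\lambda_\sigma$. For $h\in\calD$, the operator $Y$ equal to $p$ on $V^{p,n-p}$ is given by
\begin{equation}\label{grading}
Y|V_\sigma=X+t(\sigma)-\langle\lambda_\sigma,\mu\rangle.
\end{equation}
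\end{proposition}
\begin{proof}
We begin with Zarhin's argument \cite{Za}. The division algebra $E$ acts on the line $V^{n,0}$, and this identifies it with a subfield of $\Qbar$, independently of $h$. A polarization gives a positive involution on $E$, so $E$ is totally real or CM.

Since $\End_{M_\bC}(V_\bC)=E\otimes\bC$, each $V_\sigma$ is irreducible under $M_\bC$, hence under $G_\bC$. An element $g\in\Gamma$ carries the $\sigma$-eigenspace of $V\otimes\Qbar$ to the $g\sigma$-eigenspace, so the highest weights satisfy $\lambda_{g\sigma}=g\lambda_\sigma$. Let $\lambda=\lambda_{\sigma_1}$ and let $t(\sigma)$ be the largest eigenvalue of $Y$ on $V_\sigma$. The element $Y-X$ is central in $\Lie M_\bC$ and so is a scalar on $V_\sigma$. This proves \eqref{grading}. By Lemma~\ref{eigen} the smallest eigenvalue of $Y$ on $V_\sigma$ is $t(\sigma)-\ell(\sigma)$, and by Hodge symmetry it is $n-t(\bar\sigma)$. This is (D2). The fact that $V^{n,0}$ is a line inside $V_{\sigma_1}$ gives (D3) and the first half of (D1). The second half of (D1) says that $\fg$ acts faithfully.
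\end{proof}

The CY factor has complexification $V_{\sigma_1}$ or $V_{\sigma_1}\oplus V_{\bar\sigma_1}$, according as $E$ is totally real or CM, and $\calD_1$ is the product of the domains attached to the vertices in $\supp\lambda$.

\section{Construction of the groups}

In this section and the next we fix a CY diagram $\bd$. For $k=\Q$ or $\Q_v$, a \textsl{$\Delta$-group} over $k$ is a simply connected semisimple $k$-group together with a Galois equivariant identification of its Dynkin diagram with $\Delta$. Let $G_0$ be the quasi-split $\Delta$-group over $\Q$. Its center $Z$ has character group $C$. The $\Delta$-groups over $k$ are classified by $H^1(k,G_0^\ad)$, and there is a coboundary map $\partial\colon H^1(k,G_0^\ad)\to H^2(k,Z)$. For a $\Delta$-group over $\Q_v$ with class $x$, define
$$\kappa_v\colon C^{\Gamma_v}\to\Q/\Z,\qquad \kappa_v(\chi)=\inv_v(\chi_*\partial x).$$
The meaning of these invariants comes from the following theorem \cite[\S\S3.3--4.2, Th\'eor\`eme 7.2]{Ti}; see also \cite[\S2]{Mo}.

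\begin{theorem}[Tits]\label{tits}
Let $k$ be a field of characteristic zero, let $G$ be the twist of $G_{0,k}$ by $x\in H^1(k,G_0^\ad)$, and let $\chi$ be a dominant weight fixed by $\Gal(\bar k/k)$. The irreducible representation of $G_{\bar k}$ with highest weight $\chi$ can be defined over $k$ $\iff$ $\chi_*\partial x=0$ in $\Br(k)$. Its $k$-form is then unique up to isomorphism.
\end{theorem}

We first treat the real place. The two parts of the next lemma are versions of \cite[\S1.2]{De2} and \cite[Theorem IV.E.4]{GGK}.

\begin{lemma}\label{realgroup}
\begin{enumerate}
\item[\rm(i)] Up to isomorphism, there is a unique $\Delta$-group $G_\infty$ over $\R$ admitting a homomorphism $u\colon U(1)\to G_\infty^\ad$ of type $\mu$ such that $u(-1)$ defines a Cartan involution. Any two such $u$ are conjugate under $G_\infty^\ad(\R)$.
\item[\rm(ii)] For this group, $\kappa_\infty(\chi)=\langle\chi,\mu+\eta\rangle\bmod\Z$.
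\end{enumerate}
\end{lemma}
\begin{proof}
(i) Twisting by $u(-1)$ gives an equivalence between pairs $(G_\infty,u)$ and pairs consisting of a compact $\Delta$-group $G_c$ and a homomorphism $U(1)\to G_c^\ad$ of type $\mu$. A pair of the second kind exists because $c$ acts by $\iota$. It is unique up to isomorphism, because compact forms are conjugate under inner automorphisms, and circles of the same type in a connected compact group are conjugate. The last assertion follows, since the automorphism group of the $\Delta$-group $G_\infty$ is $G_\infty^\ad(\R)$.

(ii) Both sides depend only on the class of $\chi$ in $C$. Each class contains a unique dominant weight which is minuscule or zero, so we may assume that $\chi$ is dominant and $\iota\chi=\chi$. The representation with highest weight $\chi$ then has a conjugate linear automorphism $J$ commuting with $G_c(\R)$, with $J^2=(-1)^{\langle\chi,2\eta\rangle}$ \cite[Ch.~IX, \S7.2]{Bo}. The element $g=\exp(\pi iX)\in G_c(\R)$ lifts $u(-1)$. Hence $gJ$ commutes with $G_\infty(\R)$, and
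$$(gJ)^2=g^2J^2=\exp\bigl(2\pi i\langle\chi,\mu+\eta\rangle\bigr)=\pm1.$$
The representation of $G_\infty$ is defined over $\R$ exactly when the sign is $+$. As $\Br(\R)=\frac12\Z/\Z$, Theorem~\ref{tits} gives the formula.
\end{proof}

From now on $\kappa_\infty$ denotes the invariant of $G_\infty$. The following local-global statement is standard (cf.\ \cite[\S2]{Ko}, \cite{PrR}); we derive the form that we need.

\begin{proposition}\label{global}
The map $G\mapsto(\kappa_p)$ is a bijection from the isomorphism classes of $\Delta$-groups over $\Q$ with $G_\R\cong G_\infty$ as $\Delta$-groups, onto the families of characters $\kappa_p\colon C^{\Gamma_p}\to\Q/\Z$, almost all zero, such that $\kappa_\infty+\sum_p\kappa_p$ vanishes on $C^\Gamma$.
\end{proposition}
\begin{proof}
We use the following results.
\begin{enumerate}
\item[(a)] The map $H^2(\Q_v,Z)\to\Hom(C^{\Gamma_v},\Q/\Z)$ is bijective for finite $v$ and injective for $v=\infty$, and the sequence
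$$H^2(\Q,Z)\to\bigoplus_vH^2(\Q_v,Z)\to\Hom(C^\Gamma,\Q/\Z)$$
is exact (Tate and Poitou--Tate duality, \cite[I.2.3, I.2.13, I.4.10]{Mi}).
\item[(b)] The map $\partial$ is bijective over $\Q_p$ and surjective over $\Q$, and the map $H^1(\Q,G_0^\ad)\to\prod_vH^1(\Q_v,G_0^\ad)$ is injective \cite[Theorems 6.4, 6.20, 6.22]{PR}.
\item[(c)] For a connected linear $\Q$-group $G'$, the map $H^1(\Q,G')\to H^1(\R,G')$ is surjective \cite[Proposition 6.17]{PR}.
\end{enumerate}
By (a) the invariants of a global group satisfy the stated conditions, and by (a) and (b) they determine it.

Conversely, given $(\kappa_p)$, (a) and (b) provide a class $y\in H^1(\Q,G_0^\ad)$ with invariant $\kappa_v$ at every place $v$, including $\infty$. Let $G'$ be the corresponding $\Delta$-group. Since $G'_\R$ and $G_\infty$ have the same image under $\partial$, the class of $G_\infty$ in $H^1(\R,G'^{\,\ad})$ has trivial coboundary. It therefore comes from $H^1(\R,G')$, and by (c) from a class $\xi\in H^1(\Q,G')$. The image of $\xi$ in $H^1(\Q,G'^{\,\ad})$ has trivial coboundary, so twisting $G'$ by it does not change any $\kappa_p$. The twist has real form $G_\infty$.
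\end{proof}

\section{Rationality of the representations}

We now ask when the representation with highest weight $\lambda$ is defined over $E$. The first observation is that the real places never give an obstruction.

\begin{lemma}\label{noreal}
For every $\Gamma_\infty$-orbit $O\subseteq\Sigma$, we have $\kappa_\infty(\sum_{\sigma\in O}\lambda_\sigma)=0$.
\end{lemma}
\begin{proof}
If $E$ is CM, the sum is $\lambda_\sigma-w_0\lambda_\sigma$, which lies in the root lattice. Let $E$ be totally real, so that $O=\{\sigma\}$. The number $\langle\lambda_\sigma,\eta\rangle$ does not depend on $\sigma$, and $\langle\lambda_\sigma,\mu\rangle=t(\sigma)-n/2$ by (D2). Thus $\kappa_\infty(\lambda_\sigma)=\kappa_\infty(\lambda)$. By (D1), $\lambda$ is a sum of weights $\varpi_s$ with $s\in S$, and $\iota s=s$ for these $s$ because $\iota\lambda=\lambda$. So it is enough to see that $\langle\varpi_s,2\eta\rangle\equiv\langle\varpi_s,2\mu\rangle=N(s,s)\pmod 2$ for such $s$. The values are:
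$$\begin{array}{c|cccccc}
 &(A_{2r-1},r)&(B_l,1)&(C_r,r)&(D_l,1)&(D_{2r},b)&(E_7,7)\\ \hline
\langle\varpi_s,2\eta\rangle& r^2&2l&r^2&2l-2&r(2r-1)&27\\
N(s,s)&r&2&r&2&r&3
\end{array}$$
(This last step amounts to the reality of Gross's representations \cite{Gr}.)
\end{proof}

\begin{proposition}\label{rational}
Let $G$ be as in Proposition~\ref{global}. The representation with highest weight $\lambda$ can be defined over $E$ $\iff$ condition {\rm(i)} of Theorem~\ref{thmclass} holds for every prime $p$.
\end{proposition}
\begin{proof}
Let $x$ be the class of $G$ and $z=\partial x$. By Theorem~\ref{tits}, the obstruction is $\beta=\lambda_*(z|_E)\in\Br(E)$, and it vanishes exactly when all its local invariants do. The places $w$ of $E$ over $v$ correspond to the $\Gamma_v$-orbits $O\subseteq\Sigma$. For $\tau\in O$, the absolute Galois group of $E_w$ is the stabilizer of $\tau$ in $\Gamma_v$, and $\beta_w$ is the cup product of $\lambda_\tau$ with the restriction of $z_v$. Corestriction preserves local invariants, and the corestriction of $\lambda_\tau\in H^0(E_w,C)$ is $\sum_{\sigma\in O}\lambda_\sigma$. By the projection formula,
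\begin{equation}\label{invw}
\inv_w\beta=\kappa_v\Bigl(\sum_{\sigma\in O}\lambda_\sigma\Bigr).
\end{equation}
For $v=\infty$ this is zero by Lemma~\ref{noreal}.
\end{proof}

By a \textsl{$\bd$-variation} we mean an irreducible Hermitian $\Q$-VHS of CY type together with an isomorphism of its diagram with $\bd$. Its group $G$ is a $\Delta$-group.

\begin{proposition}\label{construct}
The map $\calV\mapsto G$ is a bijection from the isomorphism classes of $\bd$-variations onto those of $\Delta$-groups $G$ over $\Q$ such that $G_\R\cong G_\infty$ and such that the representation with highest weight $\lambda$ can be defined over $E$.
\end{proposition}
\begin{proof}
The map is well defined by Proposition~\ref{attach} and Lemma~\ref{realgroup}. Let $G$ be a group with the two properties, let $V$ be the $E$-form of the representation, viewed as a $\Q$-vector space, and let $\rho\colon G\to\GL(V)$ be the action. Then $V_\bC=\bigoplus V_\sigma$, where $V_\sigma$ has highest weight $\lambda_\sigma$. Put $T=\Res_{E/\Q}\mathbb G_m\subseteq\GL(V)$ and $H=\rho(G)T$. By (D1) the kernel of $\rho$ is finite, so there is an exact sequence
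\begin{equation}\label{zext}
1\to T\to H\to G^\ad\to1.
\end{equation}

\smallskip\noindent\textit{The Hodge structures.} Choose $u$, and hence $X$, as in Lemma~\ref{realgroup}. Put $e_\sigma=t(\sigma)-\langle\lambda_\sigma,\mu\rangle$ and define $Y=X+e_\sigma$ on $V_\sigma$. By Lemma~\ref{eigen} the eigenvalues of $Y$ are integers. By (D2) we have $e_\sigma+e_{\bar\sigma}=n$, and since $\overline X=-X$ this gives $\overline Y=n-Y$. So the eigenspaces of $Y$ define a Hodge structure $h$ of weight $n$. By (D3), (D1) and Lemma~\ref{eigen}, it is effective and $V^{n,0}$ is a line in $V_{\sigma_1}$. Let $\calD$ be the orbit of $h$ under the group $G(\R)$, which is connected since $G$ is simply connected.

\smallskip\noindent\textit{The polarization.} Let $T'$ be the identity component of $\{a\in T: a\bar a=1\}$ and let $H'=\rho(G)T'$. Then $2Y-n\in\Lie H'_\bC$, so $h(U(1))\subseteq H'(\R)$. As $T'(\R)$ is compact, conjugation by $h(i)$ is a Cartan involution of $H'_\R$. It follows that $V_\R$ has an $H'$-invariant bilinear form $Q$ with $Q(\cdot,h(i)\,\cdot)$ symmetric and positive definite \cite[2.8]{De1}. Since $h(i)^2=(-1)^n$, the form $Q$ is $(-1)^n$-symmetric. The space of $H'$-invariant $(-1)^n$-symmetric forms is defined over $\Q$, and positivity is an open condition on it. So we may take $Q$ to be rational, and it then polarizes every point of $\calD$.

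\smallskip\noindent\textit{The Mumford--Tate group.} The group $M$ attached to $\calD$ lies in $H$. It is normalized by $\rho(G(\Q))$, and so, by Zariski density, by $\rho(G)$. Its image in $G^\ad$ is thus a normal $\Q$-subgroup containing $u(U(1))$. By (D1), $u$ is nontrivial on each $\Q$-simple factor, so this image is $G^\ad$. Hence $MT=H$ and $M^\der=\rho(G)$, and $(V,\calD)$ is a Hermitian $\Q$-VHS with group $G$.

The $M_\bC$-module $V_{\sigma_1}$ is not isomorphic to any other $V_\sigma$, being the only one on which $Y$ has the eigenvalue $n$. By Galois conjugation the $V_\sigma$ are pairwise non-isomorphic. Therefore $\End_M(V)=E$, and $V$ is irreducible. By construction its diagram is $\bd$. This proves surjectivity.

\smallskip\noindent\textit{Injectivity.} Let $(V,\calD)$ and $(V',\calD')$ be $\bd$-variations with the same $\Delta$-group. By Theorem~\ref{tits} we may identify $V$ and $V'$ as $E$-linear representations of $G$. Choose $h\in\calD$ and $h'\in\calD'$. The corresponding $u$ and $u'$ are conjugate under $G^\ad(\R)$, by Lemma~\ref{realgroup}. The group $G^\ad(\Q)$ is dense in $G^\ad(\R)$ \cite[Theorem 7.7]{PR}, so after moving $h'$ in $\calD'$ they are conjugate by some $\gamma\in G^\ad(\Q)$. By \eqref{zext} and Hilbert's Theorem 90, $\gamma$ lifts to $\tilde\gamma\in H(\Q)$. Since $\tilde\gamma$ is $E$-linear, \eqref{grading} shows that $\tilde\gamma h\tilde\gamma^{-1}=h'$. Thus $\tilde\gamma$ carries $\calD$ to $\calD'$, and it acts trivially on $\Delta$.
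\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclass}]
By Propositions~\ref{global}, \ref{rational} and~\ref{construct} and Lemma~\ref{realgroup}(ii), the $\bd$-variations correspond bijectively to the families $(\kappa_p)$ satisfying (i) and (ii). Forgetting the identification of the diagram with $\bd$ amounts to dividing by $\Aut(\bd)$.

It remains to produce one such family. The group $\Gamma$ acts on $\Delta$ and $\Sigma$ through a finite quotient. By the Chebotarev density theorem there are a prime $q$ and a choice of $\Gamma_q$ such that $\Gamma_q$ and $\Gamma_\infty$ have the same image in this quotient. Put $\kappa_q=-\kappa_\infty$, and $\kappa_p=0$ for $p\neq q$. Then (ii) is clear, and (i) is Lemma~\ref{noreal}.
\end{proof}

\begin{corollary}\label{infinite}
If the $\lambda_\sigma$ do not generate $C$, there are infinitely many non-isomorphic VHS with diagram $\bd$.
\end{corollary}
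\begin{proof}
Let $\kappa\neq0$ be a character of $C$ killing all the $\lambda_\sigma$. For infinitely many primes the decomposition group acts trivially on $\Delta$ and $\Sigma$. Adding $\kappa$ at one such prime and $-\kappa$ at another preserves (i) and (ii), and $\Aut(\bd)$ is finite.
\end{proof}

\section{Real and complex multiplication}

Existence questions have now become questions about diagrams, for which we use two pieces of notation. First, for a special vertex $s$ of $\Delta$, put $\nu(s)=N(s,a)$ if the component of $s$ is marked at $a$, and $\nu(s)=0$ if it is unmarked. Then
$$\ell(\sigma)=\sum_sk_s\nu(s)\qquad\text{if }\lambda_\sigma=\sum_sk_s\varpi_s,$$
so that $\ell$ can be read off from \eqref{table}. Second, let $F$ be totally real and let $\Gamma_F$ act on a diagram $\Delta_1$, with every conjugate of $c$ acting by $\iota$. Then $\Ind_F\Delta_1=\Gamma\times_{\Gamma_F}\Delta_1$ is a diagram on which $c$ acts by $\iota$. It consists of one copy of $\Delta_1$ for each embedding of $F$; the \textsl{first copy} is the one belonging to the inclusion. If $K/F$ is a totally imaginary quadratic extension, one such action is obtained by letting the generator of $\Gal(K/F)$ act by $\iota$.

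\begin{proof}[Proof of Theorem~\ref{thmfields}]
We first recall the shape of $\calW$ (cf.\ \cite[\S2]{FL1}). Let $\Delta_1$ be the diagram of $\calD_1$, and let $s_j$ be the special vertices of the irreducible factors, with ranks $r_j$. Let $U$ be the irreducible complex summand of $\calW_\bC$ containing the $(n,0)$ part. By Lemma~\ref{eigen}, $U$ has highest weight $\lambda=\sum k_j\varpi_{s_j}$ with all $k_j\geq1$, and its Hodge indices run from $n$ down to $n-\ell$, where $\ell=\sum k_jr_j$. If $\calW_\bC=U$, then $\iota\lambda=\lambda$ and $n=\ell$. Otherwise $\calW_\bC=U\oplus\overline U$, and $n>\ell$ because $\overline U$ has no $(n,0)$ part. In both cases $\calW$ is determined by $(\Delta_1,\lambda,n)$. A field which occurs must be totally real in the first case and CM in the second.

(i) Suppose that $n$ is odd and $\calD_1$ is $\III_r$ or $\EVII$. Then every component of $\Delta$ is isomorphic to $\Delta_1$ and has only one special vertex, so $\ell(\sigma)\in\{0,n\}$. By \eqref{realcond} there is no $\sigma\neq\sigma_1$, that is, $E=\Q$.

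For existence, let $E$ be totally real, choose $K/E$ as above, and let $\Delta=\Ind_E\Delta_1$, with $\lambda$ on the first copy. Mark the first copy at the $s_j$. If $E=\Q$, this is already a CY diagram. In general we must mark the other copies so that \eqref{realcond} holds, and we do so as follows.
\begin{itemize}
\item If $n$ is even, leave them unmarked. Then $\ell(\sigma)=0$.
\item If $n$ is odd and $\calD_1$ is reducible, choose $j$ with $k_jr_j$ odd and mark $s_j$ alone. Then $\ell(\sigma)=k_jr_j<n$.
\item If $n=kr$ is odd and $\calD_1$ is irreducible, of rank $r$, and is neither $\III_r$ nor $\EVII$, then $\calD_1$ is $\I_{r,r}$ or $\II_{2r}$ with $r\geq3$. Mark the vertex $1$. Then $\ell(\sigma)=k$, which is odd and less than $n$.
\end{itemize}
Theorem~\ref{thmclass} now gives the required VHS.

(ii) Let $E$ be CM with maximal totally real subfield $E_0$, and form $\Delta=\Ind_{E_0}\Delta_1$ using $K=E$. Put $\lambda$ on the first copy and let $S=\supp\lambda$. Set $t(\sigma_1)=n$ and $t(\bar\sigma_1)=\ell$, and let $t$ take the values $1$ and $n-1$ on each other conjugate pair. Since $n>\ell\geq1$, this is a CY diagram, and Theorem~\ref{thmclass} applies again.
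\end{proof}

The canonical VHS over an irreducible tube domain of rank $r$ is the case $\lambda=\varpi_s$, $n=r$. We prove Theorem~\ref{thmquat} together with its companion for the remaining domains.

\begin{theorem}\label{othertubes}
Let $\calD_1$ be an irreducible tube domain of rank $r\geq3$ and let $E$ be totally real. The isomorphism classes of irreducible Hermitian $\Q$-VHS of CY type with endomorphism field $E$, whose CY factor is the canonical VHS over $\calD_1$, are as follows.
\begin{enumerate}
\item[\rm(i)] For $\EVII$, and for $\III_r$ with $r$ odd, there is exactly one if $E=\Q$ and none otherwise.
\item[\rm(ii)] For $\III_r$ with $r$ even, they correspond to the quaternion algebras over $E$ which split at $\sigma_1$ and at no other real place.
\item[\rm(iii)] For $\I_{r,r}$, they correspond to the $E$-isomorphism classes of the following data: a totally imaginary quadratic extension $K/E$; for each $\sigma\neq\sigma_1$, an integer $a_\sigma\equiv r\pmod2$ with $0\leq a_\sigma<r$ and, if $a_\sigma>0$, an extension of $\sigma$ to $K$; and a class $\beta\in\Br(K)$ with $r\beta=0$ and trivial corestriction to $E$. The group at $\sigma$ is $\SU(a_\sigma,2r-a_\sigma)$.
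\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thmquat} and~\ref{othertubes}]
The group $\Gamma$ is transitive on the components of $\Delta$, and $E$ is the field of definition of $s$. By \eqref{realcond}, each conjugate $s'\neq s$ has $\nu(s')<r$ and $\nu(s')\equiv r\pmod 2$. If such an $s'$ lay in the component $\Delta_1$ of $s$, it would be the other half spin vertex of $D_{2r}$, and $\nu(s')=r-1$ would have the wrong parity. Hence $\Delta=\Ind_E\Delta_1$.

Let $C_1$ and $\eta_1$ be the analogues of $C$ and $\eta$ for $\Delta_1$. Then $C$ is induced from the $\Gamma_E$-module $C_1$, so $C^\Gamma=C_1^{\Gamma_E}$ and $C^{\Gamma_v}=\bigoplus_{w|v}C_1^{\Gamma_w}$, where $w$ runs over places of $E$. A family $(\kappa_v)$ is thus a family of characters $\kappa_w$ of the groups $C_1^{\Gamma_w}$. Conditions (i) and (ii) of Theorem~\ref{thmclass} become
$$\kappa_w(\varpi_s)=0,\qquad \sum_w\kappa_w=0\ \text{ on } C_1^{\Gamma_E}.$$
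The sum includes the real places $\sigma$. There $\kappa_\sigma=\langle\,\cdot\,,\mu_\sigma+\eta_1\rangle$, where $\mu_\sigma$ is the part of $\mu$ on the corresponding copy, and $\kappa_\sigma(\varpi_s)=0$ by Lemma~\ref{noreal}.

Let $\Delta_1=D_{2r}$. The group $\Gamma_E$ fixes $s$, so it acts trivially on $\Delta_1$. The possible values of $\nu(s')$ are $0,1,r-1,r$. So the other copies are marked at the vertex $1$ if $r$ is odd, and are unmarked if $r$ is even. There is therefore exactly one diagram, and it has no nontrivial automorphism. The group $C_1\cong(\Z/2\Z)^2$ has basis $\varpi_1,\varpi_s$, so the only invariants are the numbers $\kappa_w(\varpi_1)\in\frac12\Z/\Z$, subject to having sum zero. At a real place, $\langle\varpi_1,\eta_1\rangle$ is an integer, while $\langle\varpi_1,\mu_\sigma\rangle$ is $\frac12$ for $\sigma=\sigma_1$ and an integer otherwise. By the Albert--Brauer--Hasse--Noether theorem, such families are exactly the local invariants of the quaternion algebras in Theorem~\ref{thmquat}.

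Let $\Delta_1$ be of type $C_r$ or $E_7$, so that $C_1=\Z/2\Z$. If $r$ is odd, then $E=\Q$ and $\varpi_s$ generates $C_1$, so all $\kappa_w$ vanish. If $r$ is even, the other copies are unmarked and $\varpi_s=0$ in $C_1$. The number $\kappa_\sigma(\varpi_1)$ is $0$ for $\sigma=\sigma_1$ and $\frac12$ otherwise, and we conclude as before.

Let $\Delta_1=A_{2r-1}$. Then $\Gamma_E$ acts through $\Gal(K/E)$ for some $K$ as in (iii), and the end vertices of $\Delta$ correspond to the embeddings of $K$. By \eqref{table}, the copy indexed by $\sigma\neq\sigma_1$ is unmarked (the case $a_\sigma=0$) or is marked at the $a_\sigma$-th vertex from one of its two ends, with $a_\sigma$ as stated. Here $C_1=\Z/2r\Z$ is generated by $\varpi_1$, the involution $\iota$ acts by $-1$, and its fixed subgroup is generated by $\varpi_s=r\varpi_1$. So the sum condition is automatic, and $\kappa_w=0$ if $w$ does not split in $K$. If $w$ splits, $\kappa_w(\varpi_1)$ is an arbitrary element of $\frac1r\Z/\Z$. Let $\beta\in\Br(K)$ be the obstruction of Theorem~\ref{tits} for $\varpi_1$. As in \eqref{invw}, it has invariants $\pm\kappa_w(\varpi_1)$ at the two places over a split $w$, and $0$ elsewhere. The classes with invariants of this shape are those described in (iii). Finally, isomorphisms of diagrams correspond to $E$-isomorphisms of the fields $K$ respecting the data at infinity.
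\end{proof}

\begin{remark}
For $r=3$, the construction in \cite{FL2} depends on a totally imaginary quadratic extension $K/E$ and on an element $\delta\in E$ which is positive only at $\sigma_1$. By \cite[\S1]{FL2}, the algebra attached to $\varpi_1$ is the cyclic algebra $(K/E,-\delta)$. Every algebra in Theorem~\ref{thmquat} has this form, since it has a totally imaginary maximal subfield. So the examples of Friedman and Laza exhaust the case $\II_6$, and two of them are isomorphic exactly when their cyclic algebras are.
\end{remark}

\section{The weight three case}

In the two lists below, it is understood that $c$ acts by $\iota$, that $\Gamma_E$ fixes $\lambda$, and that (D1) holds. In an induced diagram, $\lambda$ is supported on the first copy.

Let $n=3$ and let $E$ be totally real. Then $\calD_1$ is a tube domain and $\sum k_jr_j=3$. Writing $\IV_1$ for the pair $(A_1,2\varpi_1)$, the possibilities are $(A_1,3\varpi_1)$, the four irreducible tube domains of rank three, $\fH\times\IV_m$ with $m=1$ or $m\geq3$, and $\fH^3$. If $E=\Q$, then $\Delta$ is the diagram of $\calD_1$, $S=\supp\lambda$, and there is no further condition.

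\begin{theorem}\label{listreal}
The CY diagrams of weight three with $E\neq\Q$ totally real are the following.
\begin{enumerate}
\item[\rm(R1)] $\Delta=\Ind_EA_5$, $\lambda=\varpi_3$, and each other copy is marked at an end vertex.
\item[\rm(R2)] $\Delta=\Ind_ED_6$, $\lambda=\varpi_6$, and each other copy is marked at the vertex $1$.
\item[\rm(R3)] $\Delta=\Ind_FA_1\sqcup\Ind_E\Delta'$, where $F\subseteq E$ and $\Delta'$ is the diagram of $\Spin(m+2)$, with $m=1$ or $m\geq3$. The weight $\lambda$ is that of the tensor product of the standard representations. For each $\sigma\neq\sigma_1$, either the vertex $\sigma|F$ of $\Ind_FA_1$ is in $S$ and the $\sigma$-th copy of $\Delta'$ is unmarked; or $m$ is even, $\sigma|F\notin S$, and that copy is marked at a half spin vertex.
\item[\rm(R4)] $\Delta=\Ind_FA_1\sqcup\Ind_LD_4$, where $F,L\subseteq E$ and $e=[E:L]\in\{2,3\}$. Here $\lambda=\varpi_x+\varpi_y$, where $x=\sigma_1|F$ and $y$ is an end vertex of $D_4$ with field of definition $E$. For each $\sigma\neq\sigma_1$, one of the following holds:
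\begin{itemize}
\item $\sigma|L=\sigma_1|L$ and $\sigma|F\notin S$;
\item $\sigma|F\in S$ and the copy of $D_4$ indexed by $\sigma|L$ is unmarked;
\item $e=2$, $\sigma|F\notin S$, and that copy is marked at the end vertex which is not conjugate to $y$.
\end{itemize}
\item[\rm(R5)] All components of $\Delta$ are $A_1$, and $\lambda=\sum_{s\in\Theta}\varpi_s$ for a three-element set $\Theta\subseteq S$ with field of definition $E$. Each conjugate of $\Theta$ other than $\Theta$ has exactly one element in $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{realcond} says that $\ell(\sigma)=1$ for all $\sigma\neq\sigma_1$. By \eqref{table}, this holds in all the listed cases. Conversely, Theorem~\ref{thmfields} excludes $(A_1,3\varpi_1)$, $\III_3$ and $\EVII$. The proof of Theorems~\ref{thmquat} and~\ref{othertubes} gives (R1) and (R2) for $\I_{3,3}$ and $\II_6$; these are the two cases of \cite[Theorem 3.18]{FL1}. For $\fH^3$ the condition is exactly (R5).

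There remains $\fH\times\IV_m$. Here $\lambda=\varpi_x+k\varpi_y$, with $k=2$ if $m=1$ and $k=1$ otherwise. Both $x$ and $y$ are fixed by $\Gamma_E$, so their conjugates $x_\sigma,y_\sigma$ are defined, and
\begin{equation}\label{sumone}
\nu(x_\sigma)+k\nu(y_\sigma)=1\qquad(\sigma\neq\sigma_1).
\end{equation}
If $y_\sigma\in S$, then $k\nu(y_\sigma)=2$. So $y_\sigma\notin S$ for $\sigma\neq\sigma_1$, and in particular $y$ has field of definition $E$. The vertices $x$ and $y$ are not conjugate. This is clear for $m\geq3$, and for $m=1$ it holds because \eqref{sumone} puts every $x_\sigma$ in $S$. Let $F$ be the field of definition of $x$ and $L$ that of the component $\Delta'$ of $y$. Then $\Delta=\Ind_FA_1\sqcup\Ind_L\Delta'$, and $[E:L]$ is the number of conjugates of $y$ in $\Delta'$. If this number is one, \eqref{sumone} and \eqref{table} give (R3). Otherwise $\Delta'=D_4$, since in all other cases $y$ is fixed by $\Aut(\Delta')$. For $\sigma\neq\sigma_1$, $\nu(y_\sigma)$ is then $1$ or $0$ according as the component of $y_\sigma$ is marked or not. As $y$ is the only conjugate of $y$ in $S$, \eqref{sumone} gives (R4).
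\end{proof}

\begin{remark}
Infinitely many configurations occur in (R5). For example, let $E\neq\Q$ be the compositum of any two totally real fields $F_1$ and $F_2$. Take $\Delta=\Ind_{F_1}A_1\sqcup\Ind_{F_2}A_1\sqcup\Ind_EA_1$ and let $\Theta$ consist of the three inclusions. One may then take for $S$ the union of $\Theta$ with the set of embeddings of $E$ which differ from $\sigma_1$ on both $F_1$ and $F_2$.
\end{remark}

Next let $E$ be CM, with maximal totally real subfield $E_0$. A function $t$ satisfying (D2) and (D3) for $n=3$ exists if and only if
\begin{equation}\label{cmcond}
\ell(\sigma_1)\leq2,\qquad\ell(\sigma)\leq1\quad\text{for }\sigma\neq\sigma_1,\bar\sigma_1.
\end{equation}
It is unique, except that on each pair $\{\sigma,\bar\sigma\}\neq\{\sigma_1,\bar\sigma_1\}$ with $\ell(\sigma)=0$ it takes the values $1$ and $2$ in either order.

\begin{theorem}\label{listcm}
Up to this choice of $t$, the CY diagrams of weight three with $E$ a CM field are the following.
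\begin{enumerate}
\item[\rm(C1)] $\Delta$ is empty, so that $\calD$ is a point.
\item[\rm(C2)] $\Delta=\Ind_FA_l$ with $F\subseteq E_0$, and $\lambda=\varpi_1$, with no condition on the marking of the other copies.
\item[\rm(C3)] $\Delta=\Ind_{E_0}\Delta_1$, and each copy other than the first is either unmarked or marked as in the table:
$$\begin{array}{c|c|c}
\calD_1&(\Delta_1,\lambda)&\text{allowed marks}\\ \hline
\I_{1,l}&(A_l,2\varpi_1)&\text{none}\\
\I_{2,l-1}&(A_l,\varpi_2),\ l\geq4&\text{an end vertex}\\
\IV_{2l-1}&(B_l,\varpi_1),\ l\geq2&\text{none}\\
\IV_{2l-2}&(D_l,\varpi_1),\ l\geq3&\text{a half spin vertex}\\
\II_5&(D_5,\varpi_5)&\text{the vertex }1\\
\EIII&(E_6,\varpi_1)&\text{none}
\end{array}$$
\item[\rm(C4)] $\Delta=\Ind_LD_4$ with $[E_0:L]\in\{2,3\}$, and $\lambda=\varpi_y$ for an end vertex $y$ with field of definition $E_0$. No other conjugate of $y$ is in $S$.
\item[\rm(C5)] $\lambda=\varpi_x+\varpi_y$, where $x,y$ are end vertices of two distinct components of type $A$. The unordered pair of these components has field of definition $E_0$, and no other conjugate of the pair consists of two marked components.
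\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{table}, each listed case satisfies \eqref{cmcond}. Conversely, $\ell(\sigma_1)=\sum k_jr_j$ is $0$, $1$ or $2$. The value $0$ gives (C1). The domains of rank one correspond to end vertices in type $A$, and for such a vertex $\nu$ is $1$ or $0$ according as its component is marked or not. So the value $1$ gives (C2). Suppose that $\ell(\sigma_1)=2$. The set of components meeting $\supp\lambda$ is stable under $\Gamma_E$ and $c$, hence under $\Gamma_{E_0}$. If there are two such components, then $\ell(\sigma)$ counts the marked components in the conjugate pair, and \eqref{cmcond} is (C5). If there is only one, $\Delta_1$, then $(\Delta_1,\lambda)$ is in the table, by the classification of domains of rank at most two. If $\Delta_1\neq D_4$, every automorphism of $\Delta_1$ sends $\lambda$ to $\lambda$ or $\iota\lambda$, so by \eqref{cmcond} the stabilizer of $\Delta_1$ is exactly $\Gamma_{E_0}$. Whenever the stabilizer is $\Gamma_{E_0}$, \eqref{table} gives (C3). Otherwise $\Delta_1=D_4$ and $\lambda=\varpi_y$, with $y$ fixed by $\Gamma_{E_0}$. Since $\ell(\sigma)=2\iff y_\sigma\in S$, we obtain (C4).
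\end{proof}

We turn to local Torelli.

\begin{lemma}\label{torelli}
Let $\calV$ be an irreducible Hermitian $\Q$-VHS of CY type and weight three.
\begin{enumerate}
\item[\rm(i)] $\calV$ satisfies local Torelli $\iff S=\supp\lambda$.
\item[\rm(ii)] Let $f\colon\mathcal X\to B$ be a smooth projective family of threefolds with trivial canonical bundle over a complex manifold, and let $\phi\colon B\to\calD$ be a holomorphic submersion such that $\phi^*\calV$ is a summand of the VHS $R^3f_*\Q$. Then $\calV$ satisfies local Torelli.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The tangent space $\fg^{-1,1}$ is the sum of the root spaces $\fg_{-\alpha}$, over the positive roots $\alpha$ involving a vertex $s\in S$, and $V^{3,0}$ is the highest weight line of $V_{\sigma_1}$. Distinct root spaces map it into distinct weight spaces. The space $\fg_{-\alpha}$ acts nontrivially on it $\iff\langle\lambda,\alpha^\vee\rangle>0\iff s\in\supp\lambda$.

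(ii) For a fiber $\mathcal X_b$, the map $H^1(T_{\mathcal X_b})\to\Hom(H^{3,0},H^{2,1})$ is an isomorphism. So a tangent vector $\xi$ to $B$ which kills $H^{3,0}$ has Kodaira--Spencer class zero. The differential of the whole period map then vanishes on $\xi$, and hence $d\phi(\xi)=0$. As $d\phi$ is surjective, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsix}]
We look for the diagrams in Theorem~\ref{listreal} with $S=\supp\lambda$. There are none in (R1) or (R2). In (R3), all the other copies of $\Delta'$ are unmarked, so every $\sigma|F$ is in $S$. Then $F=\Q$, which is case (i).

In (R4), $S=\{x,y\}$. The embeddings with $\sigma|F\neq\sigma_1|F$ are then exactly the $e-1$ embeddings $\sigma\neq\sigma_1$ with $\sigma|L=\sigma_1|L$. Thus
$$[E:F]\,([F:\Q]-1)=e-1.$$
Either $F=E$ and $d=e$, or $e=3$ and $d=4$. The latter is impossible, as $e$ divides $d$. This gives the first two rows of the table. Conversely, given a totally real field $E$ of degree $e\in\{2,3\}$, let $\Gamma$ permute $e$ end vertices of $D_4$ as it permutes $\Sigma$, and take $F=E$, $L=\Q$. The result is a diagram of type (R4).

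In (R5), $S=\Theta$. Call the vertices of $\Delta$ \textsl{points} and the $d$ conjugates of $\Theta$ \textsl{lines}. Since $\Gamma$ is transitive on lines, the condition in (R5) says that any two distinct lines meet in exactly one point. If all lines pass through one point, that point is fixed by $\Gamma$, and the remaining points fall into $d$ disjoint pairs. This is case (i) with $m=2$.

Assume that no point lies on all lines. The \textsl{degree} of a point is the number of lines through it. The degrees $d_1\leq d_2\leq d_3$ of the points on a line are the same for every line, and $d=d_1+d_2+d_3-2$. Our assumption gives $d_2\geq2$. Each point $z$ is missed by some line, and the lines through $z$ meet that line in distinct points. Hence $d_3\leq3$, and if $d_3=3$ then $d_1\geq2$. The triple $(2,2,3)$ is impossible, since there would be $5/3$ points of degree three. Four triples remain.
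\begin{itemize}
\item $(1,2,2)$: here $d=3$, and the lines are the sides of a triangle, with one more point on each side. There are six points, and the automorphism group is $\mathfrak S_3$.
\item $(2,2,2)$: here $d=4$, and the six points correspond to the pairs of lines. The automorphism group is $\mathfrak S_4$.
\item $(2,3,3)$: here $d=6$. There are four points of degree three, and each line contains two of them, so the lines are the edges of a tetrahedron. Opposite edges meet in the three remaining points. The automorphism group is $\mathfrak S_4$.
\item $(3,3,3)$: here $d=7$ and there are seven points. The lines cover each of the $21$ pairs of points once, so the configuration is $\mathbb P^2(\mathbb F_2)$, with automorphism group $\GL_3(\mathbb F_2)$.
\end{itemize}
In each case the automorphism group acts faithfully on the lines. So a totally real field $E$ carries such a diagram exactly when $\Sigma$ can be identified with the set of lines in such a way that $\Pi$ acts by automorphisms. This gives the last four rows.

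We have $\dim_EV=16$ in the first two rows and $8$ in the others, and $h^{2,1}=\frac12d\dim_EV-1$. By Theorem~\ref{thmclass}, every diagram found above is realized. Finally, $C$ is an $\mathbb F_2$-vector space, of dimension $4,5,6,6,7,7$ in the six rows. In the first five rows this exceeds $d$, so the $\lambda_\sigma$ do not generate $C$. In the last row, the complement of a line meets every line in an even number of points, and so defines a nonzero character of $C$ killing every $\lambda_\sigma$. Corollary~\ref{infinite} therefore applies in all six cases.
\end{proof}

For instance, the subfield of degree seven of $\Q(e^{2\pi i/29})$ is the endomorphism field of infinitely many VHS over $\fH^3$ with Hodge numbers $(1,27,27,1)$.

\end{document}
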